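\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\bst}{\beta^\star}
\newcommand{\GS}{\textup{\textsc{Greedy+Singleton}}}
\newcommand{\eps}{\varepsilon}

\title{\GS{} has approximation ratio exactly $\beta^\star\approx0.42944$:\\ a short proof without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\GS{} maximizes a monotone submodular function under a knapsack constraint by running density greedy and comparing the
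result with the best single item. Baliga, Xie and Byju recently showed that its approximation ratio is an explicit constant
$\bst\approx0.42944$. Their proof of the guarantee rests on a branch-and-bound with $36{,}145$ certified boxes and on
interval arithmetic. We prove the same guarantee by hand in about two pages. The main step is a scheduling argument, which
charges the value that greedy finally misses to the value it gains after a chosen time. Three cases remain, and in the tight
one the optimization reduces to $te^{-t}\le1/e$. We also give a shorter construction of the matching tie-free instances.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{The question.} In budgeted submodular maximization, each item has a cost, and one looks for an affordable set that
maximizes a monotone submodular function $f$. Density greedy keeps adding the affordable item that gains the most per unit
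of cost. \GS{} outputs either the resulting set or one item of largest value, whichever is worth more. Its worst case was
recently determined by Baliga, Xie and Byju~\cite{BXB}, after a long series of partial results
(Section~\ref{sec:related}). Their proof is computer-assisted, and so is the best earlier guarantee,
$0.427$~\cite{FNS}. Is a computer needed? We show that it is not, by reproving their theorem in full.

\medskip
\noindent\fbox{\begin{minipage}{0.965\linewidth}
\textbf{Result.}
\begin{theorem}[Main theorem; first proved in~\cite{BXB}]\label{thm:main}
Put $z=-2W_0(-\frac12e^{-1/2-1/e})$, where $W_0$ is the principal branch of Lambert's function, and
$\bst=ez/(ez+2)\approx0.42944$.
\begin{enumerate}
  \item[(a)] The output of \GS{} is worth at least $\bst f(\OPT)$, whatever the instance and however ties are broken.
  \item[(b)] For each $\eps>0$, some weighted coverage instance has a unique greedy choice at every step and an output
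  worth at most $(\bst+\eps)f(\OPT)$.
\end{enumerate}
Thus $\bst$ is the approximation ratio of \GS.
\end{theorem}
\end{minipage}}
\medskip

\paragraph{The key idea.} Scale the budget and the optimum to $1$, and read the budget spent as time. Let $d(t)$ be the
density at which greedy is gaining at time $t$, and let $u(t)$ be its remaining gap to the optimum. An optimal item $o$
fits until its \emph{deadline} $1-c(o)$. Its contribution to the final gap $u(1)$ is therefore at most $c(o)$ times the
density at that deadline.

Now suppose that, after some time $s$, we can give the optimal items disjoint time slots of lengths $\kappa\,c(o)$, each
ending by the deadline of its item. Densities only fall, so during the slot of $o$ greedy gains at least $\kappa$ times the
contribution of $o$. Summing over the slots gives
\[
  u(1)\le\frac{u(s)}{1+\kappa}.
\]
The early gap $u(s)$ is bounded by the usual exponential decay. It remains to choose $s$ and $\kappa$, and two explicit
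choices suffice. They cover all instances except those with one dominant optimal cost, where decay alone is enough.

\paragraph{What is new.} The theorem and its constant belong to~\cite{BXB}. So does the idea of bounding a missed item by
the density at its deadline, and of combining this with the monotonicity of the density. The decay inequalities are
older~\cite{FNS,KSS,Tang}. Our contribution is the scheduling inequality with its two free parameters
(Lemma~\ref{lem:deadline}), together with choices of these parameters that cover all costs. The inequality eliminates the
unknown densities in one step, whereas in~\cite{BXB} they are coordinates of a four- or five-dimensional search. It also
removes the distinction between two and more missed optimal items. For part~(b) we use the known extremal structure~\cite{KSS,BXB} and only shorten the verification.

\paragraph{Which parts are computer-assisted.} None. The only numerical inputs are $e\approx2.718$ and
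\begin{equation}\label{eq:num}
  e^{0.59}>1.803,\qquad e^{2/5}<1.5,\qquad e^{-1/6}<0.85,\qquad e^{17/12}>4.1,
\end{equation}
each of which follows from a few terms of the exponential series. No result from the literature is assumed.

\paragraph{Organisation.} Sections~\ref{sec:prelim} and~\ref{sec:intuition} set up the problem and the constant, and
Section~\ref{sec:ub} proves part~(b). Part~(a) occupies Sections~\ref{sec:facts} and~\ref{sec:lb}, which can be read directly
after Lemma~\ref{lem:const}. Section~\ref{sec:discussion} compares the proof with earlier work.

\section{Setting and notation}\label{sec:prelim}

We have a finite set $V$ of items, a budget $B$, costs $0<c(v)\le B$, and a function $f\colon2^V\to\mathbb R_{\ge0}$. (More
expensive items are irrelevant and are discarded.) Write $c(S)=\sum_{v\in S}c(v)$ and $f(v\mid S)=f(S\cup\{v\})-f(S)$. That
$f$ is monotone and submodular means
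\[
  f(v\mid S)\ge f(v\mid T)\ge0\qquad\text{for all $v\in V$ and $S\subseteq T\subseteq V$}.
\]
An item $v\notin S$ \emph{fits} at $S$ if $c(S)+c(v)\le B$, and its \emph{density} at $S$ is $f(v\mid S)/c(v)$. Among the
sets of cost at most $B$, let $\OPT$ be one of largest value.

\begin{algo}[\GS]\label{alg:gs}
Start from $S=\emptyset$. As long as some item fits at $S$, add to $S$ a densest item among those that fit. At the end, output
a most valuable set among $S$ and the singletons.
\end{algo}

For part~(a) we may assume $f(\emptyset)=0$. Indeed, subtracting $f(\emptyset)\ge0$ leaves the run unchanged, and the
guarantee for $f-f(\emptyset)$ implies the guarantee for $f$. The case $f(\OPT)=0$ is trivial, so we also scale to
$B=f(\OPT)=1$. In a \emph{weighted coverage} instance, each item is a subset of a finite set of weighted atoms, and $f(S)$ is
the weight of the union. From now on we abbreviate $\bst$ to $\beta$.

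\section{The extremal family, intuitively}\label{sec:intuition}

\paragraph{The picture.} The following description, from~\cite{KSS,BXB}, motivates our choices but is not used as an
argument. The optimum contains two items $X,Y$ of cost $a\approx0.458$ and value $\beta$, and one denser item $Z$ of cost $1-2a$.
Tiny items first cover part of $Z$, until the three densities agree. They then cover all three items at the same rate, until
time $a$. Greedy next takes $Z$, which carries it past the common deadline $1-a$ of $X$ and $Y$. So the gap goes through
two exponential phases and one linear phase. In Section~\ref{sec:lb}, decay inequalities account for the first two phases and
the scheduling inequality accounts for the third.

\paragraph{The closed form.} As in~\cite{BXB}, put $x=\frac12-\ln z$. The extremal cost will be $a=1/(2x)$. The next lemma
contains all that we need to know about the constants.

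\begin{lemma}[Constants]\label{lem:const}
We have $1/e<z<1$, $1<x<\frac32$ and $\beta<0.43$. Moreover,
\begin{equation}\label{eq:id}
  \frac{2\beta}{ez}=1-\beta\qquad\text{and}\qquad 2\beta+(1-2\beta)z=2\beta x .
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $W_0$, the number $z$ lies in $(0,2)$ and satisfies $ze^{-z/2}=e^{-1/2-1/e}$, that is,
\[
  z-2\ln z=1+2/e .
\]
The left side decreases on $(0,2)$. At $1/e$ it equals $2+1/e>1+2/e$. At $0.555$ it is less than
$0.555+2\cdot0.59=1.735<1+2/e$, because $0.555\,e^{0.59}>1$. Hence $1/e<z<0.555$, which gives $x<\frac32$,
$ez<1.5087$ and $\beta<0.43$.

The first identity is the definition of $\beta$. The displayed equation says that $2-ez=2e(x-1)$. So $x>1$, and
$(1-2\beta)z=(2-ez)z/(ez+2)=2\beta(x-1)$, which is the second identity.
\end{proof}

\section{The upper bound: horizontal slices of three rectangles}\label{sec:ub}

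We first build an instance on which one admissible greedy run is bad. A perturbation then makes this run the only one.

\paragraph{The family.} Items are regions of the plane, and $f$ is the area of their union. For finitely many regions this
is a weighted coverage function. Put
\[
  a=\frac1{2x},\qquad\gamma=1-2a>0,\qquad h=\frac\beta a,\qquad H=\frac{1-2\beta}\gamma,\qquad
  \lambda^\star=\frac{1-\beta}{2a}.
\]
By~\eqref{eq:id}, $H=h/z$ and $\lambda^\star=h/(ez)$, so $\lambda^\star<h<H$. The first three items are
\[
  X=[0,a)\times[0,h),\qquad Y=[a,2a)\times[0,h),\qquad Z=[2a,1)\times[0,H),
\]
and the cost of each is its width. Their areas are $\beta,\beta,1-2\beta$, so together they have cost $1$ and value $1$. The
budget is $1$.

Let $w(y)$ be the width of $X\cup Y\cup Z$ at height $y$. It equals $1$ below $h$ and $\gamma$ between $h$ and $H$. Given
$\eps>0$, put $\theta=\min\{\eps,a\}/2$ and $\lambda=\lambda^\star e^{-\theta}$. Then
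\[
  \int_\lambda^H\frac{w(y)}y\,dy=\gamma\ln\frac1z+\ln(ez)+\theta
  =\Bigl(1-\frac1x\Bigr)\Bigl(x-\frac12\Bigr)+\frac32-x+\theta=a+\theta .
\]
For an integer $n\ge1$ let $\rho=(\lambda/H)^{1/n}$ and $\lambda_j=H\rho^j$. For $1\le j\le n$, the item $F_j$ is the slice of
$X\cup Y\cup Z$ at heights in $[\lambda_j,\lambda_{j-1})$, and its cost is its area divided by $\lambda_{j-1}$. On this slice
$\rho/y\le1/\lambda_{j-1}\le1/y$, so the total cost $T$ of the slices lies between $\rho(a+\theta)$ and $a+\theta$. We fix
$n$ so large that
\[
  a<T<2a .
\]

\begin{lemma}[A bad run]\label{lem:run}
Greedy can take $F_1,\dots,F_n,Z$ in this order and then stop. The output is then worth at most $\beta+\theta$.
\end{lemma}

\begin{proof}
After $F_1,\dots,F_j$, the uncovered area is exactly what lies below height $\lambda_j$. So each rectangle has density at most
$\lambda_j$, and each later slice $F_k$ has density $\lambda_{k-1}\le\lambda_j$. For $j<n$, the slice $F_{j+1}$ is therefore
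a densest item, and it fits because $T<1$. After the last slice all three rectangles have density $\lambda$, and $Z$ fits
because $T+\gamma<1$. Once $Z$ is taken, the cost is $T+\gamma>1-a$, so $X$ and $Y$ no longer fit.

The greedy set is worth $1-2a\lambda=1-(1-\beta)e^{-\theta}\le\beta+\theta$. The items $X$ and $Y$ are worth $\beta$ each,
and every other item belongs to the greedy set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $y_1,\dots,y_{n+1}$ be the run of Lemma~\ref{lem:run}. Give $y_i$ a private atom of weight
$\theta\,c(y_i)(n+2-i)/(n+1)$. At step $i$ this raises the density of $y_i$ by strictly more than that of any other unchosen
item. Costs are unchanged, so $y_i$ becomes the unique greedy choice. The new atoms weigh at most $\theta$ in total. Hence the
output is worth at most $\beta+2\theta\le\beta+\eps$, while $f(\OPT)\ge1$.
\end{proof}

\section{Greedy facts and the deadline lemma}\label{sec:facts}

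Fix a normalised instance and any greedy run on it. Part~(a) is immediate if some item is worth more than $\beta$, so we assume
\begin{equation}\tag{H}\label{eq:H}
  f(\{v\})\le\beta\qquad\text{for all }v\in V .
\end{equation}
Since $2\beta<1$, the set $\OPT$ then has at least three items. Let $a\ge b\ge c_3$ be the three largest costs in $\OPT$,
whether or not greedy takes these items, and put $\gamma=1-a-b$. (From here on, $a$ and $\gamma$ refer to this instance.)
The optimal items other than the two costliest have total cost at most $\gamma$, and
\[
  0<c_3\le\min\{\gamma,\tfrac13\}.
\]

\subsection{Greedy facts}

Let greedy take $y_1,\dots,y_\ell$ in this order, and write $S_i=\{y_1,\dots,y_i\}$. For $c(S_i)\le t<c(S_{i+1})$, let
$S(t)=S_i$ and let $d(t)$ be the density of $y_{i+1}$ at $S_i$. For $c(S_\ell)\le t\le1$, let $S(t)=S_\ell$ and $d(t)=0$. Define
the \emph{gap}
\[
  u(t)=1-\int_0^td(\tau)\,d\tau\qquad(0\le t\le1).
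\]
It is continuous, piecewise linear and non-increasing, and
\[
  u(0)=1,\qquad u(t)\le1-f(S(t)),\qquad u(1)=1-f(S_\ell).
\]
Our goal is $u(1)\le1-\beta$.

\begin{lemma}[Gap]\label{lem:gap}
The function $d$ is non-negative and non-increasing, and for all $t\in[0,1]$,
\begin{equation}\label{eq:gap}
  u(t)\le\sum_{o\in\OPT}\min\Bigl\{\beta,\ c(o)\,d\bigl(\min\{t,\,1-c(o)\}\bigr)\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Monotonicity of $f$ gives $d\ge0$. The item $y_{i+2}$ already fits at $S_i$, and its density there is at least its density
at $S_{i+1}$. Greedy chose $y_{i+1}$ at $S_i$, so $d$ does not increase.

Let $o\in\OPT$ and $\tau=\min\{t,1-c(o)\}$. Since $c(S(\tau))\le\tau\le1-c(o)$, the item $o$ either belongs to $S(\tau)$ or
fits at $S(\tau)$. In the second case greedy has not stopped, and it chooses an item at least as dense as $o$. In both cases
$f(o\mid S(t))\le f(o\mid S(\tau))\le c(o)\,d(\tau)$. Also $f(o\mid S(t))\le\beta$ by~\eqref{eq:H}. Finally,
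$u(t)\le f(\OPT)-f(S(t))\le\sum_{o\in\OPT}f(o\mid S(t))$ by monotonicity and submodularity.
\end{proof}

\begin{lemma}[Decay]\label{lem:decay}
The gap satisfies
\begin{align}
  u(t)&\le u(r)\,e^{-(t-r)} &&\text{for }0\le r\le t\le1-a,\tag{E0}\label{eq:E0}\\
  u(t)&\le\beta+(1-\beta)\,e^{-t/(1-a)} &&\text{for }0\le t\le1-b,\tag{E1}\label{eq:E1}\\
  u(t)&\le2\beta+(1-2\beta)\,e^{-t/\gamma} &&\text{for }0\le t\le1-c_3.\tag{E2}\label{eq:E2}
\end{align}
\end{lemma}

\begin{proof}
Let $k\in\{0,1,2\}$ and $(w_0,w_1,w_2)=(1,1-a,\gamma)$. Take $t$ in the range given for (E$k$). In~\eqref{eq:gap}, bound the
terms of the $k$ costliest items by $\beta$. Every other term is at most $c(o)\,d(t)$, so $u(t)\le k\beta+w_k\,d(t)$. Since
$u'=-d$ apart from finitely many points, $(u(t)-k\beta)\,e^{t/w_k}$ is non-increasing on this range.
\end{proof}

\subsection{The deadline lemma}

\begin{lemma}[Deadlines]\label{lem:deadline}
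Suppose that $s,\kappa\ge0$ satisfy
\begin{equation}\label{eq:sched}
  s+\kappa a\le1-a,\qquad s+\kappa(a+b)\le1-b,\qquad s+\kappa\le1-c_3 .
\end{equation}
Then $u(1)\le u(s)/(1+\kappa)$.
\end{lemma}

\begin{proof}
At $t=1$, Lemma~\ref{lem:gap} gives
\[
  u(1)\le a\,d(1-a)+b\,d(1-b)+\gamma\,d(1-c_3).
\]
Cut $[s,s+\kappa]$ into three consecutive intervals of lengths $\kappa a$, $\kappa b$ and $\kappa\gamma$. By~\eqref{eq:sched}
they end no later than $1-a$, $1-b$ and $1-c_3$, respectively. As $d$ is non-negative and non-increasing,
\[
  u(s)-u(1)\ge\int_s^{s+\kappa}d(\tau)\,d\tau\ge\kappa a\,d(1-a)+\kappa b\,d(1-b)+\kappa\gamma\,d(1-c_3)\ge\kappa\,u(1).
  \qedhere
\]
\end{proof}

\section{The exact lower bound}\label{sec:lb}

\subsection{The three cases}

We split according to the two largest optimal costs (Figure~\ref{fig:cases}):
\[
  \text{(I)}\ \ 3b\ge2a,\ \ a+3b>\tfrac53;\qquad
  \text{(II)}\ \ 3b<2a,\ \ 3a>\tfrac53;\qquad
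  \text{(III)}\ \ \max\{a+3b,\,3a\}\le\tfrac53 .
\]
These cases are exhaustive. If the maximum in (III) exceeds $\frac53$, then (I) holds when the maximum is $a+3b$, and (II)
holds otherwise.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=9cm,y=9cm,font=\small]
  \filldraw[fill=gray!12] (0,0)--(0.5556,0)--(0.5556,0.3704)--(0.4167,0.4167)--cycle;
  \filldraw[fill=orange!20] (0.5556,0)--(1,0)--(0.6,0.4)--(0.5556,0.3704)--cycle;
  \filldraw[fill=blue!15] (0.5556,0.3704)--(0.6,0.4)--(0.5,0.5)--(0.4167,0.4167)--cycle;
  \draw[->] (0,0)--(1.06,0) node[right] {$a$};
  \draw[->] (0,0)--(0,0.53) node[left] {$b$};
  \node[below] at (0,0) {$0$};
  \node[below] at (0.5556,0) {$5/9$};
  \node[below] at (1,0) {$1$};
  \node at (0.51,0.435) {(I)};
  \node at (0.70,0.14) {(II)};
  \node at (0.38,0.14) {(III)};
  \fill (0.4583,0.4583) circle (1.6pt);
  \node[above left] at (0.4583,0.4583) {extremal point};
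\end{tikzpicture}
\caption{The three cases in the triangle $0<b\le a$, $a+b<1$. Only case~(I) is tight.}\label{fig:cases}
\end{figure}

\subsection{Near the extremal point}

In the extremal family $a=b$, and the linear phase starts at time $a$. This suggests $s=(a+b)/2$. When the costs differ, we
start earlier by $2(a-b)$, so that the costlier item still meets its deadline. The larger $\kappa$ that this allows makes up
for the lost decay.

\begin{proposition}\label{prop:near}
In case (I), $u(1)\le1-\beta$.
\end{proposition}

\begin{proof}
Write $p=a+b=1-\gamma$ and $\delta=a-b$. The two hypotheses say that $\delta\le p/5$ and $2\gamma+\delta<\frac13$. In particular,
\[
  \delta\le\tfrac15,\qquad\gamma<\tfrac16,\qquad p>\tfrac56,\qquad b\ge\tfrac25p>\tfrac13 .
\]
Choose
\[
  s=\frac p2-2\delta,\qquad\kappa=\frac{\gamma+\frac52\delta}p,\qquad\text{so that}\qquad1+\kappa=\frac{1+\frac52\delta}p .
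\]
Then $s>\gamma$, because $s-\gamma=\frac12-\frac34(2\gamma+\delta)-\frac54\delta>0$.

\emph{Step 1: the deadlines are met.} We have $s+\kappa p=\frac p2+\frac\delta2+\gamma=1-b$, which is the second condition
in~\eqref{eq:sched}. Since $b\ge\frac25p$, we have $\kappa b\ge\delta$, and so $s+\kappa a=1-b-\kappa b\le1-a$. Finally,
$(1+\kappa)\gamma\le\frac32\cdot\frac\gamma p<\frac3{10}<b$, and so $s+\kappa=1-b+\kappa\gamma<1-\gamma\le1-c_3$.

\emph{Step 2: the gap at time $s$.} Let $r=\gamma\ln(1/z)=(1-p)(x-\frac12)$. Then $0<r<\gamma<s\le1-a$. By~\eqref{eq:E2}
and~\eqref{eq:id},
\[
  u(r)\le2\beta+(1-2\beta)z=2\beta x .
\]
Since $r-s=\ln(1/z)-px+2\delta$, inequality~\eqref{eq:E0} gives
\[
  u(s)\le u(r)\,e^{r-s}\le\frac{2\beta x}z\,e^{-px}\,e^{2\delta}.
\]

\emph{Step 3: the final gap.} By Lemma~\ref{lem:deadline},
\[
  u(1)\le\frac{u(s)}{1+\kappa}\le\frac{2\beta}z\cdot px\,e^{-px}\cdot\frac{e^{2\delta}}{1+\frac52\delta}.
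\]
The middle factor is at most $1/e$. The last factor is at most $1$: the inequality $e^{2\delta}\le1+\frac52\delta$ holds at
$\delta=0$ and, by~\eqref{eq:num}, at $\delta=\frac15$, hence in between by convexity. Therefore
$u(1)\le2\beta/(ez)=1-\beta$.
\end{proof}

\subsection{Away from the extremal point}

\begin{proposition}\label{prop:away}
In cases (II) and (III), $u(1)<0.57$.
\end{proposition}

\begin{proof}
\emph{Case (II).} Here $b<\frac23a$ and $a>\frac59$, so
\[
  \frac{1-b}{1-a}>\frac{1-\frac23a}{1-a}=\frac23+\frac1{3(1-a)}>\frac{17}{12}.
\]
By~\eqref{eq:E1}, \eqref{eq:num} and $\beta<0.43$,
\[
  u(1)\le u(1-b)<\beta+\frac{1-\beta}{4.1}<0.43+\frac{0.57}{4.1}<0.57 .
\]

\emph{Case (III).} Take $s=\frac16$ and $\kappa=\frac12$. The conditions~\eqref{eq:sched} become $3a\le\frac53$,
$a+3b\le\frac53$ and $c_3\le\frac13$, all of which hold. Lemma~\ref{lem:deadline}, \eqref{eq:E0} and~\eqref{eq:num} give
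\[
  u(1)\le\tfrac23\,u(\tfrac16)\le\tfrac23\,e^{-1/6}<0.57 .\qedhere
\]
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If~\eqref{eq:H} fails, the best singleton is worth more than $\beta$. If it holds, then $u(1)\le1-\beta$ by
Propositions~\ref{prop:near} and~\ref{prop:away}, since $0.57<1-\beta$. Hence $f(S_\ell)=1-u(1)\ge\beta$. The greedy run was
arbitrary, so the bound holds for every way of breaking ties.
\end{proof}

\section{Discussion and limitations}\label{sec:discussion}

The proof also decides whether some instance attains the ratio, a point left aside in~\cite{BXB}.

\begin{remark}[The infimum is not attained]
The output is always worth strictly more than $\beta$. This is clear if~\eqref{eq:H} fails, and in cases (II) and (III). In
case~(I), the equality $u(1)=1-\beta$ would force $u(s)=u(r)e^{r-s}>0$ in Step~2. The non-increasing function $u(t)e^t$ would
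then be a positive constant on $[r,s]$. This is impossible, because $r<s$ and $u$ is piecewise linear.
\end{remark}

\subsection{Related work and history}\label{sec:related}

Table~\ref{tab:history} lists the successive bounds; \cite{BXB} has a fuller history. Among the earlier guarantees, the best
that we know with a proof by hand is the $0.405$ of Tang et al.~\cite{Tang}. They follow the first two optimal items that
greedy rejects, and they also repair the proof of the bound $1-e^{-1/2}$ stated by Khuller, Moss and Naor~\cite{KMN}. Feldman,
Nutov and Shoham~\cite{FNS} bound the greedy density with an arbitrary subset of the optimum set aside, which is the inequality
behind Lemma~\ref{lem:decay}. Kulik, Schwartz and Shachnai~\cite{KSS} chain such inequalities into a piecewise exponential
bound, as we do in Step~2 of Proposition~\ref{prop:near}. They also found the three-item instance on which
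Section~\ref{sec:ub} is based.

\begin{table}[ht]
\centering
\caption{Bounds on the ratio of \GS.}\label{tab:history}
\small
\begin{tabular}{@{}lll@{}}
\toprule
Work & Bound & Remark\\
\midrule
Wolsey~\cite{Wolsey} & $\ge0.357$ & proved for a variant\\
Khuller, Moss, Naor~\cite{KMN} & $\ge0.316$ & coverage functions\\
Tang et al.~\cite{Tang} & $\ge0.405$ & by hand\\
Feldman, Nutov, Shoham~\cite{FNS} & in $[0.427,\,0.462]$ & computer-assisted lower bound\\
Kulik, Schwartz, Shachnai~\cite{KSS} & $\le0.42945$ & instance from a numerical search\\
Baliga, Xie, Byju~\cite{BXB} & $=\bst$ & computer-assisted lower bound\\
\midrule
this paper & $=\bst$ & by hand\\
\bottomrule
\end{tabular}
\end{table}

The closest work is~\cite{BXB}. It is the source cited for the exact ratio in the subsequent paper~\cite{Jiang}, and we know
of no other proof. Its lower bound has two parts. On a thin neighbourhood of the extremal costs, it balances a bound on the
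late gains against a bound on the final residuals, and then optimizes over the densities and the costs. The signs of the
derivatives involved are checked in interval arithmetic. All other costs are handled by branch-and-bound.

Lemma~\ref{lem:deadline} can be read as that balancing step with the multiplier $\kappa$ fixed in advance, which makes it
usable far from the extremal point. Similarly, we switch from~\eqref{eq:E2} to~\eqref{eq:E0} at the prescribed time
$\gamma\ln(1/z)$, without locating the best switching time. This costs nothing at the extremal point, and it is why the
dependence on $a+b$ reduces to the factor $px\,e^{-px}$. The rectangles of Section~\ref{sec:ub} are taken from the picture
in~\cite{BXB}. Slicing them at one geometric sequence of heights, and removing ties afterwards, replaces the two filler
families and their separate perturbations.

\subsection{Limitations}

\begin{itemize}
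  \item \emph{Cases.} The proof still has three cases. Their boundaries were chosen to keep the arithmetic simple, and the
  estimates in cases (II) and (III) are not sharp.
  \item \emph{Scope.} We reprove the main theorem of~\cite{BXB}, for Algorithm~\ref{alg:gs}. We do not revisit the additional
  results there on variants of the algorithm. The guarantee for the CELF rule is deduced there from part~(a), so it too no
  longer depends on a computation.
\end{itemize}

\end{document}
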